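\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{On the contact mapping class group of the boundary\\ of a subcritical Stein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\labelenumi}{(\roman{enumi})}

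\maketitle

\begin{abstract}
For odd $k\geq 7$ and $N>k$ divisible by $8$, we show that the standard contact $S^k\times S^N$ has a contactomorphism which is smoothly and formally trivial, but which does not extend to a symplectomorphism of the subcritical Stein filling. In particular it is not contact isotopic to the identity. More generally, we embed $(\Z/2)^m$ into the contact mapping class group of the boundary of $Q\times\C^r$, where $Q$ is the $A_m$-Milnor fiber. The contactomorphisms are lifts of spheres of reparametrized Dehn twists. From a hypothetical extension we build a Lagrangian exotic sphere in the cotangent bundle of the standard sphere, contradicting a theorem of Abouzaid. As a corollary, subcritical Stein fillings are not unique relative to the boundary, even within a fixed formal class.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

Let $(Y,\xi)$ be a closed cooriented contact manifold and let $\Cont(Y,\xi)$ be its group of coorientation-preserving contactomorphisms. A class in $\pi_0\Cont(Y,\xi)$ is \emph{formally trivial} if a representative is joined to the identity by a smooth isotopy $\psi_t$ for which the loop $\psi_t^*\xi$ is contractible in the space of almost contact structures. The contact isotopy problem, in its strong form, asks for formally trivial classes which are nontrivial. We study it on the boundaries of subcritical Stein manifolds, the simplest fillable contact manifolds.

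Let $Q$ be a Weinstein manifold of dimension $2k$, let $r\geq1$, put
$$W=Q\times\C^r\,,$$
and let $(Y,\xi)$ be the contact boundary of $W$. A contactomorphism $\psi$ of $Y$ induces a symplectomorphism $S\psi$ of the end of $W$. We say that $\psi$ \emph{extends} if some symplectomorphism of $W$ equals $S\psi$ outside a compact set. If $Q$ is the $A_m$-Milnor fiber, then $Y$ is the connected sum of $m$ copies of $S^k\times S^N$, where $N=k+2r-1$. For $m=1$ we have $Q=T^*S^k$, and $\xi$ is the standard contact structure on $S^k\times S^N$.

\begin{thm}\label{thm:main}
Let $Q$ be the $A_m$-Milnor fiber of dimension $2k$, where $k\geq7$, and assume that $N=k+2r-1$ is divisible by $8$. Then there is a group embedding
$$(\Z/2)^m\to\pi_0\Cont(Y,\xi)$$
such that every class in its image is formally trivial, and no nontrivial class in its image extends.
\end{thm}

This covers $S^k\times S^N$ for all odd $k\geq7$ and all $N>k$ divisible by $8$. It gives simply connected examples in dimension $15$ and in every odd dimension from $23$ on. Since the classes do not extend, they are not even symplectically pseudo-isotopic to the identity.

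The classes come from exotic spheres. Throughout, $\Diff$ and $\Symp$ denote groups of compactly supported maps, $\Theta_d$ is the group of homotopy $d$-spheres, and $bP_{d+1}\subset\Theta_d$ consists of those bounding parallelizable manifolds. Let
$$\Gamma\subset\pi_{2r-1}\Diff(\R^k)$$
be the subgroup of families whose derivative in $\pi_{k+2r-1}GL_k(\R)$ vanishes, and let $\Sigma\colon\Gamma\to\Theta_{k+2r}$ be the Gromoll map. Reparametrizing the Dehn twist along a Lagrangian sphere in $Q$ turns an element of $\Gamma$ into an element of $\pi_{2r-1}\Symp(Q)$. We then apply a lifting homomorphism
$$\wh{\ }\;\colon\pi_{2r-1}\Symp(Q)\to\pi_0\Cont(Y,\xi)\,,$$
whose values are supported in the open subset $Q\times S^{2r-1}\subset Y$. Theorem \ref{thm:main} is a special case of the following statement.

\begin{thm}\label{thm:general}
Let $k\geq2$ and assume that $TQ$ is trivial as a symplectic vector bundle. Let $K_1,\dots,K_m\subset Q$ be images of Lagrangian embeddings of $S^k$. Let $D_1,\dots,D_m$ be cocores such that $K_i$ meets $D_i$ transversely in one point and misses $D_j$ for $j\neq i$. Then there is a homomorphism
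$$\rho\colon\Gamma^m\to\pi_0\Cont(Y,\xi)$$
with formally trivial image and the following property. If $\rho(b_1,\dots,b_m)$ extends, then each $\Sigma(b_i)$ embeds as a Lagrangian in $T^*S^{k+2r}$.
\end{thm}

Simply connected subcritically fillable manifolds have a unique symplectically aspherical filling up to diffeomorphism \cite{BGZ}. Subcritical Stein structures are determined up to deformation by their formal class, provided the contact structure on the boundary is allowed to move \cite{CE}. Exact fillings of such manifolds are conjectured to be unique, see \cite{Zhou}. We find that uniqueness fails once the boundary is held fixed.

\begin{coroll}\label{cor:fillings}
In the situation of Theorem \ref{thm:main}, the manifold $W$ carries $2^m$ subcritical Weinstein structures whose Liouville forms agree outside a compact set. Their symplectic forms are homotopic through nondegenerate $2$-forms by compactly supported homotopies, but no two of them are related by a compactly supported diffeomorphism.
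\end{coroll}

\begin{proof}
Choose a representative $\psi$ of each class in Theorem \ref{thm:main}. Inserting in the end of $W$ an isotopy which witnesses formal triviality, we obtain a diffeomorphism $F_\psi$ of $W$ equal to $S\psi$ at infinity. Pull back the standard structure by $F_\psi$. A nondegenerate $2$-form on $\R\times Y$ amounts, up to contractible choice, to a path of almost contact structures on $Y$, so the resulting forms are homotopic as stated. If a compactly supported $h$ related the forms of $\psi$ and $\psi'$, then $F_\psi hF_{\psi'}^{-1}$ would extend $\psi\psi'^{-1}$.
\end{proof}

When $r=1$, all homotopy spheres can be used.

\begin{coroll}\label{cor:r1}
Let $Q$ be the $A_m$-Milnor fiber of dimension $2k\geq10$ and let $r=1$. Let $A$ be the group $\Theta_{k+2}/bP_{k+3}$ if $k\equiv3\pmod4$, and its odd part otherwise. Then a subgroup of formally trivial classes in $\pi_0\Cont(Y,\xi)$ surjects onto $A^m$.
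\end{coroll}

For instance $\Theta_{10}\cong\Z/6$, so the standard $S^8\times S^9$ also has nontrivial formally trivial classes.

Lanzat and Zapolsky \cite{LZ} embedded the braid group $B_{m+1}$ into the contact mapping class group of the open manifold $Q\times S^1$, detecting it by Floer homology in $Q$. For $r=1$ our $Y$ is this manifold with the binding of the trivial open book filled in, and our lifting homomorphism is a version of theirs for families. On closed manifolds, Massot and Niederkr\"uger \cite{MN} found smoothly trivial classes in all dimensions, using contact structures without contractible Reeb orbits. Gironella found classes of infinite order \cite{Gir1} and classes on overtwisted manifolds \cite{Gir2}. A subcritical filling has vanishing symplectic homology and no closed exact Lagrangians, so the usual Floer-theoretic tests are unavailable. To our knowledge, no nontrivial formally trivial class was known on a subcritically fillable manifold of dimension at least five.

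The families of Dehn twists that we lift are due to Dimitroglou Rizell and Evans \cite{DE}. So is the idea of detecting them by producing a Lagrangian sphere forbidden by Abouzaid's theorem \cite{Abo}. Related uses of this idea appear in Ekholm--Kragh--Smith \cite{EKS}, including constraints on contactomorphisms of unit cotangent bundles, and in Porcelli--Smith \cite{PS}. The new point here is that these families remain nontrivial on the closed manifold $Y$. A contact isotopy of $Y$ can leave $Q\times S^{2r-1}$, and an extension over $W$ need not respect the projection to $\C^r$, so neither gives a null-homotopy in $\Symp(Q)$.

We do not settle whether the contactomorphism group of the standard sphere is connected in high dimensions. Our obstruction uses a family of Legendrians which sweeps out a nonzero homology class, dual to the sphere along which we twist. The standard sphere has no such class.

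\textbf{Organization of the paper.} Section \ref{sec:prelims} constructs the lifting homomorphism and the families of twists, proves that the lifts are formally trivial, and records the facts on exotic spheres that we use. Section \ref{sec:proof} establishes the obstruction to extension and deduces the results above.

\section{Preliminaries}\label{sec:prelims}

\subsection{Contact boundaries and formal maps}

Our Weinstein manifolds are of finite type, with complete Morse--Smale Liouville field; see \cite{CE}. We write $\theta$ for the Liouville form of $Q$ and $\omega=d\theta$. The skeleton $\Skel Q$ is a compact union of finitely many cells of dimension at most $k$. The backward Liouville flow takes any compact set into any neighborhood of it. A \emph{cocore} $D$ is the unstable manifold of a zero of index $k$. It is a properly embedded Lagrangian plane with $\theta|_D=0$, and it meets $\Skel Q$ only at that zero.

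Give $\C^r$ its radial Liouville form. Then $Y$ is the orbit space of the Liouville flow on $W\setminus\Skel W$, and $W\setminus\Skel W$ is the symplectization of $Y$. A contactomorphism $\psi$ lifts to a symplectomorphism $S\psi$ of $W\setminus\Skel W$ commuting with the flow. Cutting off a Hamiltonian shows that elements of the identity component extend. Hence extendability depends only on the contact mapping class.

Up to homotopy equivalence, the space of almost contact structures on the oriented manifold $Y$ is the space $\cA$ of $2$-forms of maximal rank. Fix a contact form $\alpha$. Let $\cF(Y)$ be the space of pairs consisting of a diffeomorphism $f$ and a path in $\cA$ from $d\alpha$ to $f^*d\alpha$. A contactomorphism $\psi$ gives a point of $\cF(Y)$ by means of the path $d((1-s)\alpha+s\psi^*\alpha)$. It is formally trivial exactly when this point lies in the component of the identity. The choice of $\alpha$ does not matter.

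Likewise, $\cF(Q)$ is the space of pairs consisting of $\phi\in\Diff(Q)$ and a compactly supported path of nondegenerate $2$-forms from $\omega$ to $\phi^*\omega$. Constant paths give a map $\Symp(Q)\to\cF(Q)$.

\subsection{The lifting homomorphism}\label{subsec:lift}

Let $Z\subset\C^r$ be the unit sphere, with its standard contact form $\alpha_Z$, and let $e_1$ be the first basis vector. Fix the closed convex cone
$$C=\{w\in\C^r \mid |w-(\re w_1)e_1|\leq\tfrac14\re w_1\}$$
and the cap $B=C\cap Z$. For each $R>0$, sending $(q,w)$ to the orbit of $(q,Rw)$ identifies $Q\times Z$ with an open subset of $Y$, on which $\xi$ is the kernel of
$$\alpha_0=R^2\alpha_Z+\theta\,.$$

Represent a class in $\pi_{2r-1}\Symp(Q)$ by a smooth family $\phi=\{\phi_w\}_{w\in Z}$ with $\phi_w=\id$ outside a compact subset of the interior of $B$. Put
$$f(q,w)=(\phi_w(q),w)\,,\qquad\gamma=f^*\theta-\theta\,,\qquad\alpha_t=\alpha_0+t\gamma\,,$$
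so that $\alpha_1=f^*\alpha_0$. The form $\gamma$ has compact support, and $d\gamma$ vanishes on each fiber $Q\times\{w\}$. Therefore, for a constant $c>0$,
$$\alpha_t\wedge(d\alpha_t)^{k+r-1}=cR^{2r}\,\alpha_Z\wedge(d\alpha_Z)^{r-1}\wedge\omega^k+O(R^{2r-2})$$
on $\supp\gamma$. For large $R$ all the $\alpha_t$, $t\in[0,1]$, are thus contact forms.

Let $g_t$ be the Gray isotopy, so that $g_t^*\alpha_t$ is a positive multiple of $\alpha_0$. It is generated by the vector field $X_t\in\ker\alpha_t$ for which $\iota_{X_t}d\alpha_t=-\gamma$ on $\ker\alpha_t$. Define
$$\wh\phi=f\circ g_1\,.$$
This is a contactomorphism with compact support in $Q\times B$, and we extend it to $Y$ by the identity. The construction is smooth in $R$ and in $\phi$, so the class of $\wh\phi$ depends only on the homotopy class of $\phi$. It takes the product of families with disjoint supports in $Z$ to the product of their lifts. Hence it defines a homomorphism $\pi_{2r-1}\Symp(Q)\to\pi_0\Cont(Y,\xi)$.

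\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item If $\phi$ is null-homotopic as a map $Z\to\cF(Q)$, then $\wh\phi$ is formally trivial.
\item Suppose that every $\phi_w$ preserves a cocore $D$. Then $\wh\phi$ preserves $D\times\Lambda$ for every closed Legendrian $\Lambda\subset Z$. It also preserves $D\times Z$, and its restriction there is isotopic to that of $f$, with compact support in $D\times B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a contact form on $Y$ which equals $\alpha_0$ on a compact set containing all the supports below. The contact forms $g_t^*\alpha_s$, $t\leq s\leq1$, join a positive multiple of $\alpha_0$ to $(fg_t)^*\alpha_0$. So $\wh\phi$ is connected in $\cF(Y)$ to the pair consisting of $f$ and the path $R^2d\alpha_Z+\omega+s\,d\gamma$.

Let $(\phi^t_w,\omega^t_{w,s})$, $t\in[0,1]$, be a homotopy in $\cF(Q)$ from $\phi$ to the identity, and put $f^t(q,w)=(\phi^t_w(q),w)$. Choose $2$-forms $\sigma^t_s$ on $Q\times Z$ which restrict to $\omega^t_{w,s}$ on the fibers, equal $\omega$ outside a compact set, and satisfy
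$$\sigma^t_0=\omega\,,\qquad\sigma^t_1=(f^t)^*\omega\,,\qquad\sigma^0_s=\omega+s\,d\gamma\,,\qquad\sigma^1_s=\omega\,.$$
This is possible because the conditions are affine. For large $R$, all the forms $R^2d\alpha_Z+\sigma^t_s$ are nondegenerate on $TQ\oplus\ker\alpha_Z$, and so have maximal rank. Together with $f^t$ they connect our pair to the identity.

(ii) The submanifold $D\times\Lambda$ is Legendrian for $\alpha_0$ and is preserved by $f$. So $\gamma$ vanishes on it, and it is Legendrian for every $\alpha_t$. By the defining equation, $X_t$ is $d\alpha_t$-orthogonal to its tangent spaces, hence tangent to it. Every point of $Z$ lies on some $\Lambda$, so $g_t$ preserves $D\times Z$ too. The required isotopy is $fg_t$.
\end{proof}

\subsection{Exotic spheres}\label{subsec:spheres}

A family $c_w$ representing $b\in\pi_j\Diff(\R^k)$ gives a compactly supported diffeomorphism $(x,w)\mapsto(c_w(x),w)$ of $\R^{k+j}$. Implanting it in the boundary of a $(k+j+1)$-disc and gluing on a second disc yields the homotopy sphere $\Sigma(b)$. The derivative of $b$ is the class of $(x,w)\mapsto Dc_w(x)$ in $\pi_{k+j}GL_k(\R)$. We use the following results.

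\begin{thm}\label{thm:topology}
\begin{enumerate}
\item If $k\geq6$ and $k+2r\equiv1\pmod8$, then $\Gamma$ contains an element $b_0$ of order two with $\Sigma(b_0)\notin bP_{k+2r+1}$.
\item If $k\geq5$ and $r=1$, then $\Sigma\colon\Gamma\to\Theta_{k+2}$ is onto.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Crowley, Schick and Steimle \cite[Section 1.5]{CSS1} prove that the $\alpha$-invariant $\pi_{8j+1}PL_k\to KO_{8j+1}=\Z/2$ is split surjective for $k\geq6$ and $j\geq1$. Take an element of order two with nonzero $\alpha$-invariant. Let $b_0$ be its image in $\pi_{k+2r}(PL_k/O_k)$, which Morlet's theorem identifies with $\pi_{2r-1}\Diff(\R^k)$. Under this identification the derivative is the boundary map of the fibration $O_k\to PL_k\to PL_k/O_k$ \cite[Section 1]{CSS2}, so $b_0\in\Gamma$. The sphere $\Sigma(b_0)$ has nonzero $\alpha$-invariant, and so bounds no spin manifold.

(ii) The Gromoll map on $\pi_1$ is onto by Cerf's theorem \cite{Cerf}. The derivative vanishes on $\pi_1$ by Burghelea--Lashof \cite{BL}; see \cite[Section 1]{CSS2}.
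\end{proof}

\begin{thm}\label{thm:rigidity}
Suppose that $\Sigma\in\Theta_d$, $d\geq5$, embeds as a Lagrangian in $T^*S^d$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Abo})} If $d\equiv1\pmod4$, then $\Sigma\in bP_{d+1}$.
\item \textup{(\cite[Corollary 1.2 and Section 5.2]{AACK})} In general, $2\Sigma\in bP_{d+1}$.
\end{enumerate}
\end{thm}

Part (ii) of Theorem \ref{thm:rigidity} is used only in Corollary \ref{cor:r1}.

\subsection{Reparametrized Dehn twists}\label{subsec:twists}

Give $S^k$ the round metric. Choose a nonincreasing function $a$ with $a(t)=\pi-t$ for $t\leq2$ and $a(t)=0$ for $t\geq3$. The Dehn twist $\tau\in\Symp(T^*S^k)$ moves a nonzero covector $v$ by the unit speed geodesic flow for time $a(|v|)$, and is antipodal on the zero section. Fix $q_0\in S^k$, let $D=T^*_{q_0}S^k$, and let $U\cong\R^k$ be the open hemisphere centered at $-q_0$. The part of $\tau(D)$ lying over $U$ is the graph of an exact form $dh$.

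For $c\in\Diff(U)$, extend $c$ to $S^k$ by the identity and let $\wt c$ be its cotangent lift. The based map
$$c\mapsto\tau^{-1}\,\wt c\,\tau\,\wt c^{\,-1}$$
takes values in $\Symp(T^*S^k)$. It induces the homomorphism
$$\delta\colon\pi_{2r-1}\Diff(\R^k)\to\pi_{2r-1}\Symp(T^*S^k)$$
considered in \cite{DE}.

\begin{lemma}\label{lem:fiber}
The class $\delta(b)$ has a representative $\phi$ which preserves $D$ and restricts on $D$ to a family representing $b$, for a suitable identification $D\cong\R^k$.
\end{lemma}

\begin{proof}
Let $c_w$ represent $b$. The lift $\wt c_w$ maps the graph of $dh$ to the graph of $d(h\circ c_w^{-1})$. The function $u_w=h-h\circ c_w^{-1}$ has compact support in $U$, and fiberwise translation by $du_w$ is a Hamiltonian flow. Cut off its Hamiltonian far out in the fibers, and let $E_w$ be the time-one map. Then $E_w\wt c_w$ preserves $\tau(D)$, acting as $c_w$ on the part over $U$ and trivially elsewhere. Put
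$$\phi_w=\tau^{-1}E_w\wt c_w\,\tau\,\wt c_w^{\,-1}\,.$$
Shrinking the time of the flow to zero shows that $\phi$ represents $\delta(b)$. Since $\wt c_w$ fixes $D$ pointwise, $\phi$ has the required action on $D$.
\end{proof}

\begin{lemma}\label{lem:formal}
If $b\in\Gamma$, then $\delta(b)$ is null-homotopic in $\cF(T^*S^k)$.
\end{lemma}

\begin{proof}
Let $T$ be a closed disc bundle containing $\supp\tau$ in its interior. Let $\cE$ be the space of pairs $(e,F_s)$, where $e\colon T\to T^*S^k$ is an embedding and $F_s$ is a path of bundle isomorphisms covering $e$, with $F_0=de$ and $F_1$ symplectic. Such a pair determines a point of $\cF(T^*S^k)$. Its diffeomorphism is $e\tau e^{-1}$, extended by the identity, and its path of forms is obtained by pulling back by $F_s\,d\tau\,F_s^{-1}$. It therefore suffices to show that the family $\wt c_w|_T$ is homotopic in $\cE$ to the inclusion.

A formal Lagrangian embedding of $S^k$ is an embedding together with a path of bundle monomorphisms from its derivative to a Lagrangian one. Restriction to the zero section is a weak equivalence from $\cE$ to the space of these. Indeed, by the tubular neighborhood theorem we may replace $(e,F_s)$ by $e|_{S^k}$ and $F_s$ along $S^k$. Given $F_s|_{TS^k}$, the symplectic extension $F_1$, and then the rest of the path $F_s$, are contractible choices. So we must contract the family $c_w\colon S^k\to T^*S^k$ among formal Lagrangian embeddings.

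Work in $T^*U=\R^k\times\R^k$, with all $c_w$ supported in the unit ball. Choose a compactly supported map $\nu\colon\R^k\to\R^k$ which is the identity on that ball. As in the embedding construction of \cite[Section 2]{CSS2}, concatenate the three paths
$$x\mapsto(c_w(x),t\nu(x))\,,\qquad x\mapsto((1-t)c_w(x)+tx,\nu(x))\,,\qquad x\mapsto(x,(1-t)\nu(x))\,,$$
for $t\in[0,1]$. All these maps are embeddings. For the middle path, the first component maps the unit ball into itself and is the identity outside it, while the second component is injective on the ball. With $A=Dc_w$, the derivatives are
$$(A,tD\nu)\,,\qquad((1-t)A+tI,D\nu)\,,\qquad(I,(1-t)D\nu)\,.$$
These formulas define a path of monomorphisms for \emph{any} map $A\colon\R^k\to GL_k(\R)$ equal to $I$ outside the unit ball. Let $\Phi(A)$ be the formal Lagrangian embedding given by the inclusion of the zero section and the reverse of this path.

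The isotopy above gives a homotopy from the family $c_w$ to the family $\Phi(Dc_w)$. Since $b\in\Gamma$, the latter is homotopic to the constant family $\Phi(I)$. Finally, the same isotopy for $c=\id$ joins $\Phi(I)$ to the inclusion.
\end{proof}

\subsection{Embedding into a cotangent bundle}

\begin{lemma}\label{lem:embed}
Assume that $TQ$ is trivial, let $D\subset Q$ be a cocore, and put $d=k+2r$. Every compact subset of $Q\times\C^{2r}$ has a neighborhood $V$ with a symplectic embedding $j\colon V\to\C^d$ such that
$$j^{-1}(\R^d)=V\cap(D\times\R^{2r})\,.$$
\end{lemma}

\begin{proof}
Let $o$ be the point where $D\times\R^{2r}$ meets $\Skel Q\times\{0\}$. Near $o$, define $j$ as the product of $\id_{\C^{2r}}$ with a Darboux chart taking $D$ to $\R^k$. Since $TQ$ is trivial, Gromov's $h$-principle for isosymplectic immersions \cite[3.4.2]{Gro} extends the germ of $j|_{Q\times\{0\}}$ to a symplectic immersion of a neighborhood of $\Skel Q$, with trivial normal bundle. The symplectic neighborhood theorem then extends $j$ to a symplectic immersion of a neighborhood of $\Skel Q\times\{0\}$.

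The skeleton consists of finitely many cells of dimension at most $k<d$. Precompose $j$ with a generic small Hamiltonian diffeomorphism which is the identity near $o$. By general position, $j$ becomes injective on the skeleton, and $o$ is the only point of the skeleton mapped to $\R^d$. So $j$ has the required properties on a small neighborhood of the skeleton.

The Liouville flow preserves $D\times\R^{2r}$, and for large $t$ its time $-t$ map takes the given compact set into this neighborhood. Compose this map with $j$, and then with the dilation of $\C^d$ by $e^{t/2}$.
\end{proof}

For $Q=T^*S^k$ no $h$-principle is needed. An open embedding $S^k\times\R^{2r}\to\R^d$ induces a symplectic embedding of cotangent bundles, which takes $D\times\R^{2r}$ onto a fiber.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

The main step is the following obstruction.

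\begin{prop}\label{prop:obstruction}
Let $k\geq2$, assume that $TQ$ is trivial, and let $\phi$ be a family as in Subsection \ref{subsec:lift} which preserves a cocore $D$. Let $b\in\pi_{2r-1}\Diff(D)$ be the class of its restriction. If $\wh\phi$ extends, then $\Sigma(b)$ embeds as a Lagrangian in $T^*S^d$, where $d=k+2r$.
\end{prop}

\begin{proof}
Write $\psi=\wh\phi$ and let $\Psi$ be an extension. The support of $S\psi$ consists of the Liouville orbits through a compact subset of $Q\times RB$. Consequently:
\begin{itemize}
\item[(a)] $\supp\Psi\subset Q\times(C\cup P)$ for some closed ball $P\subset\C^r$ centered at $0$;
\item[(b)] the projection $\supp\Psi\to\C^r$ is proper.
\end{itemize}
We apply $\Psi$ to an $r$-parameter family of Lagrangian planes. Their ends sweep once across $D\times B$, and the outermost planes miss $\supp\Psi$ altogether.

\medskip\noindent\emph{Step 1: the planes.} Write vectors of $\R^r$ as $x=(x_1,x')$. For $s\in\R^r$ let $A_s$ be the symmetric matrix
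$$A_sx=x_1s+\langle s',x'\rangle e_1\,,$$
and let $\ell_s=\{x+iA_sx\mid x\in\R^r\}$, a Lagrangian subspace of $\C^r$. For $x_1\neq0$ the linear map $s\mapsto A_sx$ is invertible. Hence
\begin{equation}\label{eq:sweep}
(x,s)\mapsto x+iA_sx
\end{equation}
is a diffeomorphism from $\{x_1>0\}\times\R^r$ onto $\{\re w_1>0\}$.

If $x+iA_sx\in C\setminus\{0\}$, then $|x'|\leq x_1/4$ and $\frac34x_1|s|\leq|A_sx|\leq x_1/4$. Thus
\begin{equation}\label{eq:miss}
\ell_s\cap C=\{0\}\qquad\text{for }|s|>\tfrac13\,.
\end{equation}
Since $C+te_1\subset C$ and $-te_1\notin C$ for $t>0$, the translates $\ell_s-te_1$ of these planes are disjoint from $C$.

Choose $\chi\colon\R^r\to[0,1]$ which vanishes for $|s|\leq1$ and equals $1$ for $|s|\geq2$. Define symplectomorphisms of $W$ by
$$h_s(q,x+iy)=\big(q,\;x+i(y+A_sx)-M\chi(s)e_1\big)\,.$$
Take $M$ so large that $\ell_s-Me_1$ misses $P$ for $2\leq|s|\leq3$. This is possible because $e_1\notin\ell_s$ for these $s$.

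Put $L=D\times\R^r$ and consider the Lagrangian embeddings
$$\iota_s=h_s^{-1}\circ\Psi\circ h_s|_L\colon L\to W\,,\qquad|s|\leq3\,.$$
By (a), $\iota_s$ is the inclusion for $2\leq|s|\leq3$. We define it to be the inclusion for $|s|>3$ as well.

\medskip\noindent\emph{Step 2: behavior at infinity.} Let $o\in L$ be the zero of the Liouville field. For $|s|\leq1$ the map $h_s$ commutes with the Liouville flow and takes $L$ to $D\times\ell_s$. By Lemma \ref{lem:lift}(ii), applied to $\Lambda=\ell_s\cap Z$, the map
$$G_s=h_s^{-1}\circ S\psi\circ h_s$$
restricts to a diffeomorphism of $L\setminus\{o\}$ commuting with the flow. By \eqref{eq:miss} this diffeomorphism is the identity for $|s|>\frac13$, and we set $G_s=\id$ for $|s|>1$.

We claim that $\iota_s=G_s$ outside a compact subset of $L$ which is independent of $s$. For $|s|\leq1$ this holds because $\Psi=S\psi$ at infinity. For $1\leq|s|\leq2$, Step 1 and (a) show that $h_s(L)$ meets $\supp\Psi$ only over $P$. By (b), it meets it only within a fixed compact set.

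Let $\partial L\cong S^{k+r-1}$ be the orbit space of $L\setminus\{o\}$. The maps $G_s$ induce a diffeomorphism $G$ of $\partial L\times\R^r$. The map \eqref{eq:sweep} is linear in $x$. So it identifies the open subset $\{x_1>0\}$ of $\partial L\times\R^r$ with the open cell
$$D\times\{w\in Z\mid\re w_1>0\}\subset Y\,.$$
The diffeomorphism $G$ is compactly supported in this cell, and it equals $\psi$ there. By Lemma \ref{lem:lift}(ii), it is isotopic within the cell to
\begin{equation}\label{eq:gromoll}
(q,w)\mapsto(\phi_w(q),w)\,.
\end{equation}

\medskip\noindent\emph{Step 3: the suspension.} Put $\iota(l,s)=\iota_s(l)$. The closed form $\iota^*\omega_W$ on $L\times\R^r$ vanishes on every slice $L\times\{s\}$. It has compact support, because outside a compact set $\iota$ takes values in $L$. Its components of mixed type have the form $a_j\wedge ds_j$, with $a_j$ closed on each slice.

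Since $H^1_c(L;\R)=0$, there are unique compactly supported functions $\eta_j$ with $d\eta_j=a_j$ on each slice. The form $\iota^*\omega_W-\sum_jd\eta_j\wedge ds_j$ is closed and involves only the $ds_j$. Its coefficients are therefore constant along $L$, and by compactness of the support they vanish. Hence
$$\cI(l,s)=\big(\iota_s(l),\,s+i\eta(l,s)\big)$$
is a Lagrangian embedding of $L\times\R^r$ into $W\times\C^r=Q\times\C^{2r}$. Outside a compact set it is the map $(l,s)\mapsto(G_s(l),s)$, with values in $L\times\R^r=D\times\R^{2r}$.

Take a large closed disc $\Delta\subset L$ with boundary transverse to the Liouville flow, and put $E=\Delta\times\{|s|\leq3\}$. Let $E'\subset L\times\R^r$ be the compact region bounded by $\cI(\partial E)$. The hypersurfaces $G_s(\partial\Delta)$ are transverse to the flow, so flowing identifies $E'$ with $E$. Thus the image of $\cI$ is obtained from $D\times\R^{2r}$ by removing the $d$-disc $E'$ and gluing in the $d$-disc $\cI(E)$. The gluing map is $G$ on $\partial\Delta\times\{|s|\leq3\}$ and the identity on the rest of $\partial E$.

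\medskip\noindent\emph{Step 4: closing up.} Apply Lemma \ref{lem:embed} to the compact set $\cI(E)\cup E'$, and regard $\C^d=T^*\R^d$ as an open subset of $T^*S^d$. Since $\cI$ is injective, $\cI(E)$ meets $D\times\R^{2r}$ only within $E'$. So $j(\cI(E))$ meets the zero section only within $j(E')$. It follows that
$$j(\cI(E))\cup\big(S^d\setminus j(E')\big)$$
is a closed embedded Lagrangian submanifold of $T^*S^d$. It is a union of two discs. By Step 2, their gluing map is supported in a cell and is isotopic there to \eqref{eq:gromoll}. Up to orientation, this Lagrangian is $\Sigma(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For each $i$, choose a Weinstein neighborhood of $K_i$ which meets $D_i$ exactly in the fiber over $q_0$, and which misses $D_j$ for $j\neq i$. Conjugating by a fiberwise dilation, we can implant any compact family from $T^*S^k$ in this neighborhood. Thus $\delta$ induces homomorphisms $\delta_i\colon\Gamma\to\pi_{2r-1}\Symp(Q)$. Define $\rho(b_1,\dots,b_m)$ to be the lift of $\sum_i\delta_i(b_i)$.

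By Lemma \ref{lem:formal}, each $\delta_i(b_i)$ vanishes in $\pi_{2r-1}\cF(Q)$. By Lemma \ref{lem:lift}(i), the image of $\rho$ is formally trivial.

Represent $\sum_i\delta_i(b_i)$ by the pointwise product of the families given by Lemma \ref{lem:fiber}. This product preserves each $D_i$ and acts on it by a family representing $b_i$. Now apply Proposition \ref{prop:obstruction} to each $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:r1}]
The Milnor fiber $Q$ is the linear plumbing of $m$ copies of $T^*S^k$. Up to Weinstein homotopy, it consists of one $0$-handle and $m$ handles of index $k$. The $i$-th zero section $K_i$ is the union of the $i$-th core with a disc in the $0$-handle, so the $K_i$ and the cocores $D_i$ intersect as required. As $Q$ is a smooth affine hypersurface, $TQ$ is stably trivial. It is trivial because $Q$ retracts to a $k$-dimensional complex. Hence Theorem \ref{thm:general} applies.

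Under the hypotheses of Theorem \ref{thm:main} we have $k+2r\equiv1\pmod8$. Take $b_0$ from Theorem \ref{thm:topology}(i) and restrict $\rho$ to $\{0,b_0\}^m\cong(\Z/2)^m$. By Theorem \ref{thm:rigidity}(i), $\Sigma(b_0)$ has no Lagrangian embedding in $T^*S^{k+2r}$. So no nonzero element is mapped to a class which extends. In particular the restriction is injective, which proves Theorem \ref{thm:main}.

For Corollary \ref{cor:r1}, the map $\Gamma^m\to A^m$ induced by $\Sigma$ is onto by Theorem \ref{thm:topology}(ii). It vanishes on $\ker\rho$ by Theorems \ref{thm:general} and \ref{thm:rigidity}. Therefore it factors through the image of $\rho$.
\end{proof}

\end{document}
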